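\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\LV}{LV}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\WW}{\mathcal{W}}

\begin{document}

\title{Largest Bell violations in a given dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parties who share an entangled state can violate Bell inequalities by a factor that grows
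with the dimension $d$ of their systems. We study the rate of this growth. For correlation
inequalities with $r$ parties, the largest violation has order exactly $d^{r/2-1}$. For
general inequalities it lies between constant multiples of $d^{r-1}/\log^r d$ and
$(d/\log d)^{r-1}$. A random pure state achieves both lower bounds, as a consequence of a
sharp estimate for a Gaussian chaos indexed by tensor products of matrices. For two parties
we also close the logarithmic gap: the order is $d/\log d$ for general inequalities and
$d/\log^2 d$ for games.
\end{abstract}

\maketitle

\section{Introduction}

Local measurements on an entangled state produce statistics that shared randomness cannot
imitate. The size of this effect is usually measured by the ratio between the quantum and
the classical value of a Bell inequality. Large ratios give experiments that tolerate noise
and certify high dimension, and estimating them is a central theme in the work that connects
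nonlocality with operator spaces; see the survey \cite{PV}.

Suppose that $r\ge2$ parties receive questions $x=(x_1,\dots,x_r)$ and, without
communicating, return answers $a=(a_1,\dots,a_r)$. Questions and answers range over finite
sets. A \emph{Bell functional} is a real array $M(a|x)$, and its classical value is
$$
\omega(M)=\max\Big|\sum_x M\big(a_1(x_1),\dots,a_r(x_r)\,\big|\,x\big)\Big|,
$$
where the maximum is over all functions $a_1(\cdot),\dots,a_r(\cdot)$. By convexity, private
or shared randomness does not increase this value.

Quantum parties share a state $\rho$, that is, a positive semidefinite matrix of trace one on
$(\C^d)^{\otimes r}$. On question $x_i$, party $i$ performs a measurement, which is a family
of positive semidefinite $d\times d$ matrices $E^i_{a_i|x_i}$ whose sum over $a_i$ is $I$.
The quantum value is the supremum over all measurements
$$
\omega_\rho(M)=\sup\Big|\sum_{x,a}M(a|x)\,
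\tr\big[\rho\,(E^1_{a_1|x_1}\otimes\dots\otimes E^r_{a_r|x_r})\big]\Big|.
$$
Let $\LV(\rho)$ be the smallest $K$ such that $\omega_\rho(M)\le K\omega(M)$ for all $M$,
with any number of questions and answers, and put
$$
V_r(d)=\sup_\rho \LV(\rho).
$$
We write $\LV^\oplus$ and $V_r^\oplus$ when $M$ is restricted to \emph{correlation
functionals} (XOR games), for which $a_i=\pm1$ and $M(a|x)=m(x)\,a_1\cdots a_r$. We write
$V_r^+$ when $M$ is restricted to \emph{games}, meaning $M\ge0$.

The simplest case is that of correlation functionals with two parties. Tsirelson
\cite{Tsirelson} proved that in every dimension
\begin{equation}\label{tsirelson}
V_2^\oplus(d)\le K_G,
\end{equation}
where $K_G$ is the real Grothendieck constant. Either a third party or a larger set of
answers makes the violation unbounded. By \cite{PWPVJ,BV,Pisier},
\begin{equation}\label{known3}
c\,\frac{\sqrt d}{\log^{3/2}d}\le V_3^\oplus(d)\le C\sqrt d,
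\end{equation}
and by \cite{BRSW,JPPVW},
\begin{equation}\label{known2}
c\,\frac{d}{\log^2 d}\le V_2^+(d)\le V_2(d)\le Cd .
\end{equation}
For general functionals and any number of parties, Loubenets \cite{Loubenets} proved
\begin{equation}\label{knownr}
V_r(d)\le(2d-1)^{r-1}.
\end{equation}
These bounds leave open the basic question: \emph{what is the order of the largest violation
in local dimension $d$?}

For $r\ge3$ the obvious constructions do not even match the exponent in \eqref{knownr}. For
example, let parties $i$ and $j$ share a maximally entangled state of dimension $d_{ij}$ and
use it in a two-party game, as in \cite{APV}. Each pair contributes a factor at most
$2d_{ij}$. Since $\prod_j d_{ij}\le d$ for every $i$, the total is at most of order $d^{r/2}$.

\medskip

We show that a random pure state reaches the exponent $r-1$ in \eqref{knownr}. The same state
attains the upper bound in \eqref{known3}, and its analogue for every $r$, up to a constant
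factor. By separate arguments we find the exact order of both quantities in \eqref{known2}.

The lower bounds for many parties reduce to a problem of covariance estimation. If $g$ is a
standard Gaussian vector in $(\C^d)^{\otimes r}$, then $gg^*$ is an unnormalized random state.
It is also the sample covariance matrix of a single observation. We need to bound the error
$gg^*-I$ when it is tested only against tensor products. Our method comes from the work of
Levina and Vershynin \cite{LV} on masked covariance matrices. They decouple a Gaussian chaos,
condition on one of the two copies, and balance the conditional variance against the number
of test vectors of each sparsity. Here rank plays the role of sparsity.

\section{Main results}

We always assume $r,d\ge2$ and put $n=d^r$. The letters $C,c$ stand for positive absolute
constants that may change from line to line. We write $|v|$ for the Euclidean norm of a vector,
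and $\|X\|$ and $\|X\|_2$ for the operator and Hilbert--Schmidt norms of a matrix. For a
Hermitian matrix $\Delta$ on $(\C^d)^{\otimes r}$, let
$$
\|\Delta\|_\vee=\sup\big\{|\tr[\Delta\,(X_1\otimes\dots\otimes X_r)]|:\ X_i=X_i^*,\
\|X_i\|_2\le1\big\}.
$$

\begin{theorem}[Random states]\label{main}
Let $\psi$ be uniformly distributed on the unit sphere of $(\C^d)^{\otimes r}$. Then
$$
\E\,\|\psi\psi^*-I/n\|_\vee\le C^r d^{1-r}.
$$
\end{theorem}

The proof is in Section~\ref{s: chaos}. The order in $d$ is optimal. Indeed, every unit vector
$\psi$ has a fiber of squared length at least $d^{1-r}$, so suitable rank one projections $X_i$
give $\|\psi\psi^*-I/n\|_\vee\ge d^{1-r}/2$.

\begin{theorem}[Any number of parties]\label{many}
We have
\begin{align}
C^{-r}\,d^{r/2-1}&\le V_r^\oplus(d)\le C^r d^{r/2-1},\label{eq: xor}\\
C^{-r}\,\frac{d^{r-1}}{\log^r d}&\le V_r(d)\le C^r\Big(\frac d{\log d}\Big)^{r-1}.
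\label{eq: general}
\end{align}
For a uniformly random $\psi$, the lower bounds hold for $\LV^\oplus(\psi\psi^*)$ and
$\LV(\psi\psi^*)$ respectively, with probability at least $0.9$.
\end{theorem}

\begin{theorem}[Two parties]\label{two}
We have
$$
c\,\frac d{\log d}\le V_2(d)\le C\,\frac d{\log d},
\qquad
c\,\frac d{\log^2 d}\le V_2^+(d)\le C\,\frac d{\log^2 d}.
$$
\end{theorem}

Both theorems are proved in Section~\ref{s: bell}. The second does not rely on
Theorem~\ref{main}.

\begin{remark}[Logarithmic factor]
For $r\ge3$, the estimate \eqref{eq: general} determines the exponent of $d$ but not the exact
order: its two sides differ by one factor $\log d$. We have not been able to close this gap.
Theorem~\ref{two} closes it for $r=2$, and Remark~\ref{r: star} closes it when one party may
have a larger system.
\end{remark}

\begin{remark}[Number of questions]
The functional behind \eqref{eq: xor} has $2d^2$ questions per party. So three parties with $Q$
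questions each achieve a violation $cQ^{1/4}$, which removes the factor $\log^{-3/2}Q$ from the
bound in \cite{Pisier}. The upper bound in terms of $Q$ is $C\sqrt Q$ \cite{BV}, and we do not
determine the right power of $Q$.
\end{remark}

\begin{remark}[Previous results]
The estimates \eqref{known3}--\eqref{knownr} are the best ones known to us. Unbounded
three-party violations were discovered in \cite{PWPVJ}. There the order $\sqrt d$ is reached
with one system of dimension $d$ and two much larger systems. Bri\"et and Vidick \cite{BV} showed
how to turn an estimate like Theorem~\ref{main} into a correlation inequality. They proved such
an estimate with an extra factor $\log^{5/2}d$ for $r=3$, which Pisier \cite{Pisier} reduced to
$\log^{3/2}d$. Both arguments extend to larger $r$ with further logarithms. The upper bound in
\eqref{eq: xor} is known \cite{PWPVJ,BV}, and we include its short proof. Our lower bound in
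\eqref{eq: general} adapts the construction of \cite{BV} to measurements with $d$ outcomes.

The lower bound in \eqref{known2} is due to Buhrman, Regev, Scarpa and de Wolf \cite{BRSW}, who
used the game of Khot and Vishnoi \cite{KV}. By Theorem~\ref{two}, that game is optimal among
games but not among all Bell functionals. Logarithmic savings in the upper bound were known for
projective measurements \cite{APBTA,WJD,Palazuelos}. Ours hold for all states and all
measurements.
\end{remark}

\section{Preliminaries}

\subsection{Proof outline}
After decoupling and conditioning, Theorem~\ref{main} concerns a Gaussian process indexed by
the vectors $(X_1\otimes\dots\otimes X_r)T$, where $T$ is a fixed tensor. We split each $X_i$
into pieces of rank $2^j$ taken from nets of size $\exp(Cd2^j)$. Bounding the pieces separately,
as in \cite{LV,BV,Pisier}, costs a power of the number of levels. We avoid this loss by choosing
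the nets so that different pieces are exactly orthogonal. The conditional variances can then be
summed by the Pythagorean theorem.

The lower bounds in Theorem~\ref{many} follow by combining Theorem~\ref{main} with formulas that
reconstruct a state from its measurement statistics. The upper bounds use a Gaussian vector as a
hidden variable.

\subsection{Decoupling}
Inner products are linear in the first argument, and $\ip XY=\tr XY^*$ for matrices. A standard
Gaussian vector $g$ in $\C^m$ has density $\pi^{-m}e^{-|z|^2}$. Thus $\E gg^*=I$ and
\begin{equation}\label{tail}
\P\{|\ip vg|>t|v|\}=e^{-t^2}\qquad\text{for } v\ne0,\ t\ge0 .
\end{equation}

\begin{lemma}[Decoupling, {\cite[Lemma 3.2]{LV}}]\label{decoupling}
Let $g,g'$ be independent standard Gaussian vectors in $\C^m$. For every bounded set
$\mathcal A$ of Hermitian matrices,
$$
\E\sup_{A\in\mathcal A}|\ip{Ag}{g}-\tr A|\le2\,\E\sup_{A\in\mathcal A}|\ip{Ag}{g'}|.
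$$
\end{lemma}

The statement in \cite{LV} is for real symmetric matrices. It applies here because a Hermitian
matrix is symmetric on $\C^m=\R^{2m}$ with respect to $\re\ip\cdot\cdot$.

\subsection{Concentration}
We use the equivalence of moments of Gaussian polynomials.

\begin{lemma}[See {\cite[Section 3.2]{dlPG}}]\label{moments}
Let $P$ be a polynomial of degree at most two in the real and imaginary parts of $g$, with
coefficients in a normed space. Then $(\E\|P\|^p)^{1/p}\le Cp\,\E\|P\|$ for all $p\ge2$.
\end{lemma}

Diagonalizing a Hermitian matrix $Y$, one also finds
\begin{equation}\label{variance}
\E\ip{Yg}{g}^2=\|Y\|_2^2+(\tr Y)^2 .
\end{equation}
For $u\in\C^d$ let $h_u=\exp(2\re\ip gu-|u|^2)$. This is the density of the law of $g+u$ with
respect to that of $g$, and
\begin{equation}\label{product}
h_uh_v=e^{2\re\ip uv}\,h_{u+v}.
\end{equation}

\begin{lemma}[Mixtures of shifts]\label{shifts}
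Let $\mu$ be a probability measure on the unit sphere of $\C^d$ such that
$\|\int uu^*\,d\mu(u)\|\le\delta\le1$. Put
$$
t^2=\tfrac18\log(1/\delta),\qquad Z=\int h_{tu}\,d\mu(u).
$$
Then $\E Zh_{tw}\le2$ whenever $|w|\le2$. In particular, $\E Z^2\le2$.
\end{lemma}

\begin{proof}
By convexity, $e^{\theta s}\le1+e^\theta|s|$ for $|s|\le1$ and $\theta\ge0$. We take
$s=\frac12\re\ip uw$ and $\theta=4t^2$. By \eqref{product} and the Cauchy--Schwarz inequality,
$$
\E Zh_{tw}=\int e^{2t^2\re\ip uw}\,d\mu(u)\le1+e^{4t^2}\sqrt\delta=2 .
$$
Integrating in $w$ with respect to $\mu$ gives the last claim.
\end{proof}

\subsection{Discretization}
We need a matrix counterpart of the regular vectors of \cite{LV}. For vectors, nets made of
disjointly supported blocks of growing size appear for instance in \cite{ALPT}.

Let $G,H\subset\C^d$ be subspaces of dimension at least $k$. Denote by $\WW_k(G,H)$ the set of
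matrices $UV^*$, where $U$ and $V$ are $d\times k$ matrices with orthonormal columns lying in $H$
and $G$ respectively. Each of $U,V$ belongs to the unit ball of the operator norm in a space of
real dimension $2dk$. The volume argument therefore gives $\frac18$-nets of size at most
$17^{2dk}$ in the sets of admissible $U$ and $V$. So for all $k,G,H$ we can fix a
$\frac14$-net in the operator norm
$$
\NN_k(G,H)\subset\WW_k(G,H),\qquad |\NN_k(G,H)|\le17^{4dk}.
$$
Let $J\ge0$ be the largest integer such that $3\cdot2^J-2\le d$.

\begin{definition}[Regular matrices]
The set $\Reg$ consists of the matrices $X=\sum_{j=0}^J\lambda_jW_j$ such that each $\lambda_j$
is a nonnegative integer multiple of $2^{-j}/10$,
$$
\sum_j2^j\lambda_j^2\le1,\qquad\text{and}\qquad W_j\in\NN_{2^j}(G_j,H_j).
$$
Here $G_j=\bigcap_{l<j}\ker W_l$ and $H_j=\bigcap_{l<j}\ker W_l^*$, with $G_0=H_0=\C^d$.
\end{definition}

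The subspaces $G_j,H_j$ have dimension $d-2^j+1\ge2^j$, so the definition makes sense. The $W_j$
have mutually orthogonal ranges, and so do the $W_j^*$. Hence $\|X\|_2\le1$. The number of
possible initial segments $(\lambda_l,W_l)_{l\le j}$ is at most
\begin{equation}\label{count}
\prod_{l\le j}11\cdot2^l\cdot17^{4d2^l}\le\exp(Cd2^j).
\end{equation}

\begin{lemma}[Computing the Hilbert--Schmidt norm on regular matrices]\label{on Reg}
Every $d\times d$ matrix $Y$ satisfies $\|Y\|_2\le7\max_{X\in\Reg}|\ip XY|$.
\end{lemma}

\begin{proof}
Assume $\|Y\|_2=1$. Write $s_1\ge s_2\ge\cdots$ for singular values, and put
$\sigma_j=s_{3\cdot2^j-2}(Y)$. We first choose $W_0,\dots,W_J$ in turn so that
\begin{equation}\label{greedy}
\re\ip{W_j}{Y}\ge2^{j-1}\sigma_j .
\end{equation}
Suppose that $W_l$ has been chosen for $l<j$. Let $k=2^j$ and $Y_j=P_{H_j}YP_{G_j}$, where $P_G$
is the orthogonal projection onto $G$. The matrix $Y-Y_j$ has rank at most $2k-2$, so
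$s_k(Y_j)\ge\sigma_j$. The singular value decomposition of $Y_j$ provides
$W\in\WW_k(G_j,H_j)$ with
$$
\ip{W}{Y_j}=S:=\sum_{l\le k}s_l(Y_j)\ge k\sigma_j .
$$
Take $W_j\in\NN_k(G_j,H_j)$ with $\|W-W_j\|\le\frac14$. Since $W-W_j$ has rank at most $2k$, von
Neumann's trace inequality gives $|\ip{W-W_j}{Y_j}|\le\frac14\cdot2S$. As
$\ip{W_j}{Y}=\ip{W_j}{Y_j}$, this proves \eqref{greedy}.

The intervals $[3\cdot2^j-2,\,3\cdot2^{j+1}-2)$ for $0\le j\le J$ cover $\{1,\dots,d\}$ and have
lengths $3\cdot2^j$. Therefore $\sigma^2:=\sum_j2^j\sigma_j^2\ge\frac13$. By \eqref{greedy}, the
matrix $X'=\sum_j(\sigma_j/\sigma)W_j$ satisfies
$\re\ip{X'}{Y}\ge\sigma/2\ge1/(2\sqrt3)$. Round its coefficients down to multiples of
$2^{-j}/10$. This gives $X\in\Reg$ with $\|X-X'\|_2\le\sqrt2/10$, and
$1/(2\sqrt3)-\sqrt2/10>1/7$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s: chaos}

\subsection{Decoupling and conditioning}
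Let $g,g'$ be independent standard Gaussian vectors in $(\C^d)^{\otimes r}$. We may take
$\psi=g/|g|$, which is independent of $|g|$. Then $n\psi\psi^*-I$ is the conditional expectation
of $gg^*-I$ given $\psi$. Jensen's inequality and Lemma~\ref{decoupling} yield
$$
n\,\E\|\psi\psi^*-I/n\|_\vee\le\E\|gg^*-I\|_\vee
\le2\,\E\sup_{\|X_i\|_2\le1}|\ip{(X_1\otimes\dots\otimes X_r)g}{g'}|.
$$
The last form is linear in each $X_i$. Applying Lemma~\ref{on Reg} to one variable at a time, we
obtain
\begin{equation}\label{reduced}
\E\|gg^*-I\|_\vee\le2\cdot7^r\,
\E\max_{X_i\in\Reg}|\ip{(X_1\otimes\dots\otimes X_r)g}{g'}|.
\end{equation}
We condition on $g=T$. The only property of $T$ that we use is the size of
$$
\|T\|_\inj=\max_{|u_i|=1}|\ip{T}{u_1\otimes\dots\otimes u_r}|.
$$

For regular matrices $X_i=\sum_j\lambda_{ij}W_{ij}$, put
$X_i^{(j)}=\sum_{l\le j}\lambda_{il}W_{il}$ and $X_i^{(-1)}=0$. Telescoping gives
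\begin{equation}\label{telescope}
(X_1\otimes\dots\otimes X_r)T=\sum_{i=1}^r\sum_{j=0}^Jv_{ij},
\end{equation}
where
$$
v_{ij}=\big(X_1^{(j)}\otimes\dots\otimes X_{i-1}^{(j)}\otimes\lambda_{ij}W_{ij}\otimes
X_{i+1}^{(j-1)}\otimes\dots\otimes X_r^{(j-1)}\big)T .
$$
The conditional variance of $\ip{v_{ij}}{g'}$ is $|v_{ij}|^2$.

\subsection{Conditional variances}
Fix $i$, and let $T_i$ be obtained from $T$ by applying $X_l$ in every position $l\ne i$ and the
identity in position $i$. We claim that
\begin{equation}\label{fibers}
|T_i|\le\|T\|_\inj .
\end{equation}
Each fiber of $T_i$ in direction $i$ is the contraction of $T$ with one row of each $X_l$,
$l\ne i$. Its length is at most $\|T\|_\inj$ times the product of the lengths of these rows.
Summing the squares over all fibers gives
$|T_i|^2\le\|T\|_\inj^2\prod_{l\ne i}\|X_l\|_2^2$, which proves \eqref{fibers}.

Let $\tau_{ij}$ be the length of the vector obtained from $T_i$ by applying the projection
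$W_{ij}^*W_{ij}$ in position $i$. For different $j$ these projections are orthogonal, so
$\sum_j\tau_{ij}^2\le|T_i|^2$. Every truncation of $X_l$ has the form $QX_l$ for an orthogonal
projection $Q$, because the pieces of $X_l$ have orthogonal ranges. Also
$W_{ij}=W_{ij}(W_{ij}^*W_{ij})$ and $\|W_{ij}\|=1$. It follows that
$|v_{ij}|\le\lambda_{ij}\tau_{ij}$, and therefore
\begin{equation}\label{sum}
\sum_j2^{j/2}|v_{ij}|\le\Big(\sum_j2^j\lambda_{ij}^2\Big)^{1/2}
\Big(\sum_j\tau_{ij}^2\Big)^{1/2}\le\|T\|_\inj .
\end{equation}

\subsection{Union bounds}
Given $T$, the vector $v_{ij}$ depends only on the initial segments of $X_1,\dots,X_r$ up to
level $j$. By \eqref{count} it takes at most $\exp(Crd2^j)$ values. Let $\xi$ be the maximum of
$$
\frac{|\ip{v_{ij}}{g'}|}{2^{j/2}|v_{ij}|}
$$
over $i$, $j$ and all nonzero values of $v_{ij}$. By \eqref{tail},
$$
\P\{\xi>t\}\le r\sum_{j\ge0}\exp\big(2^j(Crd-t^2)\big).
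$$
For $t^2\ge2Crd$ the right side is at most $2re^{-t^2/2}$, so $\E\xi\le C\sqrt{rd}$. Now
\eqref{telescope} and \eqref{sum} give
\begin{equation}\label{conditional}
\E\max_{X_i\in\Reg}|\ip{(X_1\otimes\dots\otimes X_r)T}{g'}|
\le r\,\|T\|_\inj\,\E\xi\le Cr^{3/2}\sqrt d\,\|T\|_\inj .
\end{equation}

It remains to average over $T=g$. The unit sphere of $\C^d$ has a $\frac12$-net of size at most
$5^{2d}$. Restricting every $u_i$ to this net reduces the maximum defining $\|g\|_\inj$ by a
factor at most $2^r$. Hence \eqref{tail} and a union bound give
$\E\|g\|_\inj\le C2^r\sqrt{rd}$. Combining this with \eqref{reduced} and \eqref{conditional}, we
conclude that
\begin{equation}\label{gaussian}
\E\|gg^*-I\|_\vee\le C^rd .
\end{equation}
Division by $n=d^r$ completes the proof. \qed

\section{Proofs of Theorems~\ref{many} and \ref{two}}\label{s: bell}

\subsection{Lower bounds}
The next lemma is the construction of \cite{BV}, written for arbitrary measurements.

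\begin{lemma}[From reconstruction to violation]\label{tomography}
Let $(E_{a|x})$ be a finite family of measurements on $\C^d$, and let $F_{a|x}$ be Hermitian
matrices. Suppose that
\begin{equation}\label{frame}
\sum_{x,a}\tr(E_{a|x}Y)\,F_{a|x}=Y,\qquad\Big\|\sum_xF_{a(x)|x}\Big\|_2\le\kappa
\end{equation}
for all Hermitian $Y$ and all functions $a(\cdot)$. For a unit vector
$\psi\in(\C^d)^{\otimes r}$, put $\Delta=\psi\psi^*-I/n$ and
$$
M(a|x)=\tr\big[\Delta\,(F_{a_1|x_1}\otimes\dots\otimes F_{a_r|x_r})\big].
$$
Then $\omega(M)\le\kappa^r\|\Delta\|_\vee$ and $\omega_{\psi\psi^*}(M)\ge\frac12$.
\end{lemma}

\begin{proof}
A deterministic strategy has value $\tr[\Delta\,(X_1\otimes\dots\otimes X_r)]$, where
$X_i=\sum_xF_{a_i(x)|x}$. This gives the first bound. Now let every party use the measurements
$E_{a|x}$. By the $r$-th tensor power of the identity in \eqref{frame}, their value is
$\tr(\Delta\psi\psi^*)=1-1/n$.
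\end{proof}

By Theorem~\ref{main} and Markov's inequality, a random $\psi$ satisfies
$\|\Delta\|_\vee\le C^rd^{1-r}$ with probability at least $0.9$. On this event the violation is
at least $d^{r-1}/(C\kappa)^r$. So the lower bounds in Theorem~\ref{many} follow from two
constructions, one with $\kappa=\sqrt{2d}$ and one with $\kappa=C\log d$.

\medskip
\emph{Two outcomes.} The $d^2$ products of a cyclic shift and a modulation of $\C^d$ are unitary
and orthogonal in the Hilbert--Schmidt inner product. Write each of them as $A+\mathrm iA'$ with
$A,A'$ Hermitian, and list the resulting $2d^2$ contractions as $(A_x)$. Parseval's identity gives
$\sum_x(\tr A_xY)^2=d\|Y\|_2^2$ for Hermitian $Y$. Thus $(A_x)$ is a tight frame, and for real
numbers $c_x$ we have
$$
\sum_x\tr(A_xY)A_x=dY,\qquad\Big\|\sum_xc_xA_x\Big\|_2^2\le d\sum_xc_x^2 .
$$
For $a=\pm1$ take $E_{a|x}=(I+aA_x)/2$ and $F_{a|x}=aA_x/d$. Then \eqref{frame} holds with
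$\kappa=\sqrt{2d}$, and $M$ is a correlation functional.

\medskip
\emph{Many outcomes.} Let $p$ be the smallest even integer with $p\ge\log d$. By Carath\'eodory's
theorem, the unitary group of $\C^d$ carries a finitely supported probability measure $\mu$ that
agrees with Haar measure on all polynomials of degree at most $2p$ in the entries and their
conjugates. The questions are the matrices $x$ in the support of $\mu$. If $u_{1|x},\dots,u_{d|x}$
are the columns of $x$, set
$$
E_{a|x}=u_{a|x}u_{a|x}^*,\qquad F_{a|x}=\mu(x)\big((d+1)E_{a|x}-I\big).
$$
This is a standard estimator in state tomography; see for example \cite{HKP}. For $u$ uniform on
the unit sphere of $\C^d$,
$$
\E\ip{Yu}{u}\,uu^*=\frac{Y+(\tr Y)I}{d(d+1)},
$$
and the identity in \eqref{frame} follows.

The matrix $X=\sum_xF_{a(x)|x}$ has trace one, so its component along $I$ has norm $d^{-1/2}$. To
bound the other component, let $Y$ be Hermitian with $\tr Y=0$ and $\|Y\|_2=1$. Then
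\begin{align*}
|\tr XY|&\le(d+1)\sum_x\mu(x)\max_a|\ip{Yu_{a|x}}{u_{a|x}}|\\
&\le(d+1)\,d^{1/p}\big(\E\ip{Yu}{u}^p\big)^{1/p}.
\end{align*}
Write a standard Gaussian vector in $\C^d$ as $g=|g|u$. Jensen's inequality,
Lemma~\ref{moments} and \eqref{variance} give
$$
d\,\big(\E\ip{Yu}{u}^p\big)^{1/p}\le\big(\E\ip{Yg}{g}^p\big)^{1/p}\le Cp .
$$
Since $d^{1/p}\le e$, condition \eqref{frame} holds with $\kappa=C\log d$.

\subsection{Upper bounds}
From now on $g$ is a standard Gaussian vector in $\C^d$.

\begin{lemma}[Signed hidden variables]\label{hidden}
For every measurement $(E_a)$ on $\C^d$ there are real measurable functions $q_a$ such that
$$
E_a=\E\,q_a(g)\,gg^*,\qquad\sum_aq_a=1,\qquad\sum_a|q_a|\le K:=\frac{Cd}{\log d}.
$$
\end{lemma}

\begin{proof}
We can split each $E_a$ into terms of rank one and add up the corresponding functions at the end.
So we may assume that $E_a=d\mu_au_au_a^*$ with $|u_a|=1$. Then $(\mu_a)$ is a probability vector
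and $\sum_a\mu_au_au_a^*=I/d$. Take $t$ and $Z$ from Lemma~\ref{shifts} with $\delta=1/d$.

Given Hermitian matrices $Y_a$, let $L=\max_a|\ip{Y_ag}{g}|$. By the Cauchy--Schwarz inequality
and Lemmas~\ref{moments} and \ref{shifts},
$$
\sum_a\mu_a\big(\tr Y_a+t^2\ip{Y_au_a}{u_a}\big)
=\sum_a\mu_a\,\E h_{tu_a}\ip{Y_ag}{g}\le\E ZL\le C\,\E L .
$$
Since $|\tr Y_a|\le\E L$ and $t^2=\frac18\log d$, it follows that
$$
\sum_a\tr(Y_aE_a)\le\frac{Cd}{\log d}\,\E\max_a|\ip{Y_ag}{g}| .
$$
The left side is thus a bounded linear functional of the element $(\ip{Y_ag}{g})_a$ of
$L_1(\ell_\infty)$. By the Hahn--Banach theorem it is represented by functions $q_a$ with
$\sum_a|q_a|\le Cd/\log d$. This means that $E_a=\E q_a(g)gg^*$ for every $a$.

Finally, add $1-\sum_aq_a$ to one of the functions. The representation is unchanged, because
$\E(1-\sum_aq_a)gg^*=I-\sum_aE_a=0$. The bound on $\sum_a|q_a|$ changes only by a constant factor.
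\end{proof}

Let $g_1,\dots,g_{r-1}$ be independent copies of $g$, and let $\sigma$ be the partial trace of
$\rho\,(g_1g_1^*\otimes\dots\otimes g_{r-1}g_{r-1}^*\otimes I)$ over the first $r-1$ systems. Then
$\sigma$ is positive semidefinite and $\E\tr\sigma=1$. Applying Lemma~\ref{hidden} to the
measurements of the first $r-1$ parties, we get
\begin{equation}\label{model}
\tr\big[\rho\,(E^1_{a_1|x_1}\otimes\dots\otimes E^r_{a_r|x_r})\big]
=\E\,\tr(\sigma E^r_{a_r|x_r})\prod_{i<r}q^i_{a_i|x_i}(g_i).
\end{equation}
Fix the $g_i$. For each question, the vector $(q^i_{a|x})_a$ has sum $1$ and $\ell_1$ norm at most
$K$. So it equals $\frac{K+1}2\pi-\frac{K-1}2\pi'$ for some probability vectors $\pi,\pi'$. The
factor of the last party in \eqref{model} is $\tr\sigma$ times a probability vector. The integrand
in \eqref{model} is therefore a linear combination of classical strategies, with coefficients
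whose absolute values sum to $K^{r-1}\tr\sigma$. Hence $\omega_\rho(M)\le K^{r-1}\omega(M)$, which
is the upper bound in \eqref{eq: general}.

A correlation functional depends on each measurement only through the Hermitian contraction
$A=E_1-E_{-1}$. By \eqref{variance} and Lemma~\ref{moments}, every Hermitian $Y$ satisfies
$$
|\tr AY|\le\sqrt d\,\|Y\|_2\le C\sqrt d\;\E|\ip{Yg}{g}| .
$$
The Hahn--Banach theorem gives $A=\E\chi(g)gg^*$ for a real function $\chi$ with
$|\chi|\le C\sqrt d$. Use this representation for the first $r-2$ parties, and condition on their
Gaussian vectors. What remains is a two-party correlation functional with classical value at most
$(C\sqrt d)^{r-2}\omega(M)$. It is evaluated on a positive semidefinite matrix whose trace has
expectation one. So \eqref{tsirelson} gives
$\omega_\rho(M)\le K_G(C\sqrt d)^{r-2}\omega(M)$. This proves Theorem~\ref{many}. \qed

\subsection{Two parties}
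The upper bound on $V_2(d)$ is the case $r=2$ of \eqref{eq: general}. We prove the other three
inequalities of Theorem~\ref{two}.

\medskip
\emph{Lower bounds.} We follow the construction of \cite{KV,BRSW}, but allow the noise parameter
to be imaginary. The quantities $V_2(d)$ and $V_2^+(d)$ are at least one and do not decrease with
$d$. So we may assume that $d$ is a large power of two.

Give the group $\{-1,1\}^d$ the uniform probability measure. For $z\in\C$, let
$$
N_zf(b)=2^{-d}\sum_af(a)\prod_{k=1}^d(1+za_kb_k).
$$
If $1<p\le2$ and $1/p+1/p'=1$, then
\begin{equation}\label{beckner}
\|N_zf\|_{L_{p'}}\le\|f\|_{L_p}\qquad\text{for }z=p-1\text{ and for }z=\mathrm i\sqrt{p-1}.
\end{equation}
The first case is Bonami's inequality \cite{Bonami}. The second is Beckner's two-point inequality
together with its tensorization \cite[Lemmas 1 and 2]{Beckner}. We take $p=1+1/\log d$.

The rows of the $d\times d$ Walsh matrix form a subgroup of $\{-1,1\}^d$. The questions $x,y$ are
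cosets of this subgroup, and the answers are elements $a\in x$ and $b\in y$. Put
$$
M(a,b|x,y)=4^{-d}\re\prod_{k=1}^d(1+za_kb_k).
$$
A deterministic strategy selects sets $S,S'$ that meet each coset once, so both have measure $1/d$.
Its value is the real part of the mean of $\one_{S'}N_z\one_S$. H\"older's inequality and
\eqref{beckner} give
$$
\omega(M)\le d^{-2/p}\le d^{-2+2(p-1)}=e^2d^{-2}.
$$
The vectors $a/\sqrt d$, for $a$ in a given coset, form an orthonormal basis. If the parties
measure the maximally entangled state in these bases, they answer $(a,b)$ with probability
$\ip ab^2/d^3$. Substituting $c_k=a_kb_k$, we find that their value is
$$
d^{-3}\,2^{-d}\re\sum_c\Big(\sum_kc_k\Big)^2\prod_k(1+zc_k)=d^{-2}\big(1+(d-1)z^2\big).
$$
For $z=p-1$ we have $M\ge0$, and we recover the bound $V_2^+(d)\ge cd/\log^2d$ of \cite{BRSW}.
For $z=\mathrm i\sqrt{p-1}$ we have $z^2=-1/\log d$, and so $V_2(d)\ge cd/\log d$.

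\medskip
\emph{Upper bound for games.} We use a Gaussian rounding in the spirit of \cite{CMM}. By
convexity we may assume that the state is pure. In suitable bases it is
$\sum_k\lambda_ke_k\otimes e_k$, where $\lambda_k\ge0$ and $\sum_k\lambda_k^2=1$. Let
$\Lambda=\operatorname{diag}(\lambda_k)$ and $s=\tr\Lambda$, so that $1\le s\le\sqrt d$. By the
spectral theorem,
\begin{align*}
\Lambda^{1/2}E^1_{a|x}\Lambda^{1/2}&=s\int uu^*\,d\mu_{a|x}(u),\\
\Lambda^{1/2}(E^2_{b|y})^T\Lambda^{1/2}&=s\int vv^*\,d\nu_{b|y}(v)
\end{align*}
for some finite measures on the unit sphere. We may take these measures invariant under
multiplication by $\mathrm i$. The probability of the answers $(a,b)$ is the trace of the product
of these two matrices:
$$
P(a,b|x,y)=s^2\iint|\ip uv|^2\,d\mu_{a|x}\,d\nu_{b|y}.
$$
The measures $\sum_a\mu_{a|x}$ and $\sum_b\nu_{b|y}$ are probability measures with second moment
matrix $\Lambda/s$. So Lemma~\ref{shifts} applies to them with $\delta=1/s$ and
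$t^2=\frac18\log s$. Call the corresponding mixtures $Z_x$ and $Z'_y$.

Let the classical parties share $g$. The first answers $a$ with probability at least
$$
\tfrac18\,\one_{\{Z_x\le8\}}\int h_{tu}\,d\mu_{a|x}(u).
$$
This is possible because these numbers sum to at most one. The second party does the same with
$\nu_{b|y}$ and $Z'_y$. By Lemma~\ref{shifts} and Markov's inequality, all unit vectors $u,v$
satisfy
$$
\E\,h_{t(u+v)}\one_{\{Z_x\le8,\,Z'_y\le8\}}\ge1-\tfrac28-\tfrac28=\tfrac12 .
$$
Using \eqref{product}, we see that the answer probabilities of this strategy satisfy
$$
P'(a,b|x,y)\ge\frac1{128}\iint e^{2t^2\re\ip uv}\,d\mu_{a|x}\,d\nu_{b|y}.
$$
Averaging over $\pm u$ and $\pm\mathrm iu$ replaces the integrand by
$$
\tfrac12\cosh(2t^2\re\ip uv)+\tfrac12\cosh(2t^2\im\ip uv)\ge(1+t^4)\,|\ip uv|^2 .
$$
Thus $P\le128s^2(1+t^4)^{-1}P'$ entrywise. Considering the cases $s\le d^{1/4}$ and $s>d^{1/4}$
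separately, we see that the factor is at most $Cd/\log^2d$. For $M\ge0$ this gives
$\omega_\rho(M)\le C(d/\log^2d)\,\omega(M)$, and Theorem~\ref{two} is proved. \qed

\begin{remark}[Unequal dimensions]
For local dimensions $d_1\ge\dots\ge d_r\ge2$ with $r\ge3$, the largest violation of a correlation
inequality is $\sqrt{d_3\cdots d_r}$, up to a factor $C^r$. The proof of the upper bound uses the
dimensions of only $r-2$ parties. For the lower bound, reduce $d_1$ and $d_2$ to $d_3$. Then
\eqref{gaussian} holds with $d=d_3$, since restricting the $X_i$ to subspaces can only decrease the
supremum. The proof of Lemma~\ref{tomography}, with $\kappa=\sqrt{2d_i}$ for party $i$, gives the
claim.
\end{remark}

\begin{remark}[One large system]\label{r: star}
The upper bound in \eqref{eq: general} does not use the dimension of the last party, and in that
generality it is sharp. Let the last party share a maximally entangled state with each of the
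others and receive $r-1$ cosets as its question. The construction above, carried out on
$\{-1,1\}^{d(r-1)}$ with imaginary $z$, has classical value at most $(e^2d^{-2})^{r-1}$. Its quantum
value is the $(r-1)$-st power of the two-party value, so the violation is at least
$(cd/\log d)^{r-1}$. We do not know whether this can be achieved for $r\ge3$ when all systems have
dimension $d$.
\end{remark}

\end{document}
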